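# Homogeneous laminations are solenoids over Lie foliations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Clark and Hurder proved that a homogeneous, leafwise smooth foliated continuum with totally disconnected transversals is a McCord solenoid. We remove the smoothness hypothesis and allow arbitrary finite-dimensional transversals. A finite-dimensional compact minimal foliated space is foliated homogeneous if and only if it is an inverse limit of finite regular coverings of a Lie foliation on a closed manifold. We deduce that a homogeneous continuum is a McCord solenoid as soon as one component of one open subset is a manifold of positive dimension.

## 1. Introduction

### 1.1. Terminology

A *foliated space* of leaf dimension $n\ge1$ is a compact metric space $(X,d)$ covered by *charts*. These are homeomorphisms $\varphi=(x,t):U\to\mathbb R^n\times T$, with $U\subset X$ open and $T$ locally compact and metrizable. Each point in the overlap of two charts must have an open neighbourhood $O$ on which $t'=\gamma\circ t$ for a homeomorphism $\gamma:t(O)\to t'(O)$. We call $(O,\gamma)$ a *transition*. The fibres of $t$ are the *plaques*, and they chain together to form the *leaves*. The space $X$ is:

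- *smooth* if the changes of leaf coordinate $x'=f(x,t)$ have jointly continuous $x$-derivatives of all orders;
- *minimal* if every leaf is dense;
- *foliated homogeneous* if the group of *foliated* homeomorphisms (those mapping leaves onto leaves) is transitive;
- a *matchbox manifold* if it is connected and the spaces $T$ are totally disconnected.

Smoothness is never assumed unless stated, and manifolds are topological unless called $C^\infty$. The leaves of a matchbox manifold are its path components, so all its homeomorphisms are foliated.

Let $G$ be a locally compact metrizable group. A *$G$-atlas* is an atlas in which each $T$ is open in $G$ and the transitions are locally left translations. If $G$ is a Lie group, then $X$ is a closed manifold with a *Lie foliation*.

A *weak solenoid* is the inverse limit of a tower $M_0\leftarrow M_1\leftarrow\cdots$ of finite coverings of closed connected manifolds. It is a *McCord solenoid* if every $M_l\to M_0$ is regular. We allow coverings of degree one, so closed manifolds are included.

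A *Lie solenoid* is a McCord solenoid foliated by lifting the plaques of a Lie foliation of $M_0$. When that foliation has a single leaf, this is the usual matchbox structure.

### 1.2. The best previous results

Answering a question of Bing [B], Hagopian [H] proved that a homogeneous continuum whose nondegenerate proper subcontinua are arcs is a circle or a solenoid; see also [MR, AHO]. McCord [Mc] showed that McCord solenoids are homogeneous. Fokkink and Oversteegen [FO] showed that homogeneous weak solenoids are homeomorphic to McCord solenoids. The strongest general results I know are the following.

1. **Clark and Hurder** [CH], using [CHL]. A homogeneous *smooth* matchbox manifold is a McCord solenoid, and an equicontinuous *smooth* matchbox manifold is a weak solenoid. This proves a strong form of [FO, Conjecture 4] under a smoothness assumption. The proof uses leafwise Riemannian metrics and Voronoi tessellations.

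2. **Álvarez López and Barral Lijó** [AB, Theorems B and C]. A minimal foliated homogeneous space is transversely modelled on left translations of a locally compact local group. The converse holds for *smooth* spaces.

The second result describes only the transverse structure. The paper [AB] leaves open the converse without smoothness. It also records Hurder's question whether finite-dimensional minimal foliated homogeneous spaces are inverse limits of minimal Lie foliations.

### 1.3. New results

**Theorem A.** *A minimal foliated space $X$ of finite topological dimension is foliated homogeneous if and only if it is isomorphic, as a foliated space, to a Lie solenoid. If $X$ is also smooth, the base can be chosen to be a $C^\infty$ Lie foliation of a $C^\infty$ manifold, and the isomorphism to be a leafwise diffeomorphism.*

The Lie foliations in the tower are minimal, so this answers Hurder's question in both the topological and the smooth category.

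Minimality cannot be omitted: consider the product of a pseudo-arc and a circle. However, Theorem A describes every leaf closure of any finite-dimensional foliated homogeneous space. Indeed, minimal sets exist and are permuted by foliated homeomorphisms, so they partition the space and each is foliated homogeneous.

**Theorem B.** *Let $n\geq 1$. A continuum $X$ is homeomorphic to an $n$-dimensional McCord solenoid if and only if it is homogeneous and some component of some open subset of $X$ contains a relatively open copy of $\mathbb R^n$. In particular, every homogeneous matchbox manifold is a McCord solenoid.*

Thus the main theorem of [CH] needs neither smoothness nor a local product structure. The case $n=1$ contains Hagopian's theorem.

Theorem B cannot be reduced to [CH] by smoothing. The product of Freedman's $E_8$-manifold with the dyadic solenoid is a homogeneous matchbox manifold whose leaves have nonzero Kirby–Siebenmann invariant.

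**Theorem C.** *Let $X$ be a minimal foliated space, possibly of infinite topological dimension.*

1. *$X$ is foliated homogeneous if and only if it has a $G$-atlas for some $G$.*
2. *If $X$ is foliated homogeneous and smooth, then $X=\varprojlim M_l$ for closed $C^\infty$ manifolds $M_l$ with minimal $C^\infty$ Lie foliations. The maps $M_l\to M_0$ are principal bundles with compact Lie structure groups. In suitable charts, all projections map plaques diffeomorphically onto plaques.*

The "only if" part of (1) is essentially [AB, Theorem B]. The "if" part is new for non-smooth spaces.

**Theorem D.** *Every equicontinuous matchbox manifold is homeomorphic to a weak solenoid.*

I do not obtain an inverse limit description for spaces that are both non-smooth and infinite-dimensional.

The main step is Proposition 5. It perturbs the leaf coordinates so that small transverse slices match exactly on overlaps. Collapsing the slices then produces the manifolds $M_l$. The chart-by-chart use of the Edwards–Kirby theorem is modelled on Siebenmann's treatment of topological submersions [S]. The use of Effros' theorem follows [H, AHO, CH, AB].

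## 2. Tools and conventions

Besides invariance of domain, we use four published results.

**Effros' theorem** [E]. If a Polish group $H$ acts continuously and transitively on a compact metric space, then every orbit map $h\mapsto hp$ is open.

**The Edwards–Kirby theorem** [EK, Theorem 5.1]. Let $V\subset\mathbb R^n$ be open and $P\subset V$ compact. Let $D_1,\dots,D_q$ be closed subsets of $\mathbb R^n$ with neighbourhoods $D_1',\dots,D_q'$. Give the space $\operatorname{Emb}(V,\mathbb R^n)$ of embeddings the compact-open topology, and let $\iota$ be the inclusion. There are a neighbourhood $\mathcal N$ of $\iota$, a compact set $Q\subset V$, and a continuous map $\Phi:\mathcal N\times[0,1]\to\operatorname{Emb}(V,\mathbb R^n)$ such that:

- $\Phi(e,0)=e$, and $\Phi(e,1)$ is the identity on $P$;
- $\Phi(\iota,s)=\iota$, and $\Phi(e,s)=e$ outside $Q$;
- if $e$ is the identity on $V\cap D_k'$, then $\Phi(e,s)$ is the identity on $V\cap D_k$.

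**Structure of local groups** [DG; G; MZ, §4.9]. Every locally compact metrizable local group is locally isomorphic to a group $L\times K$, with $L$ a connected Lie group and $K$ compact metrizable. In the finite-dimensional case $K$ can be taken profinite.

**Michael's selection theorem** [Mi]. A continuous open surjection from a completely metrizable space onto a zero-dimensional compact metrizable space has a continuous section.

Sequences indexed by $m$ need only be defined for large $m$. The word *fixed* means independent of $m$. We often use the following observation.

**(L)** Suppose maps $f_m$ converge uniformly to an inclusion and are injective on each member of a fixed cover with positive Lebesgue number. Then $f_m$ is injective for large $m$.

Our open covers will have positive Lebesgue number either because they cover the compact closure of the domain, or because one member has compact complement.

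A *box* in a chart is a set $\varphi^{-1}(D\times T')$ with $D$ an open ball and $T'$ open. It is again a chart domain. A *marked atlas* consists of:

- finitely many charts $\varphi_i=(x_i,t_i):U_i\to\mathbb R^n\times T_i$;
- compact sets $B_i\subset U_i$ whose interiors cover $X$;
- for each $i,j$, finitely many transitions $(O,\gamma)$ from chart $i$ to chart $j$, with the sets $O$ covering $B_i\cap B_j$.

We take the family of transitions closed under inversion. For a $G$-atlas we take each $\gamma$ to be a left translation. Put
$$A_i=B_i\cap(B_1\cup\dots\cup B_{i-1}).$$

The symbol $N_i$ denotes a fixed open neighbourhood of $B_i$ with compact closure in $U_i$. By shrinking $N_i$ and $N_j$, we can place $\overline N_i\cap\overline N_j$ inside any given neighbourhood of $B_i\cap B_j$.

A leaf meets a chart in countably many plaques, and a countable connected metric space is a point. Hence:

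**(F)** A connected subset of a leaf that lies in a chart domain lies in one plaque.

## 3. A fibrewise extension lemma

Let $T$ be locally compact and metrizable, and let $W\subset\mathbb R^n\times T$ be open. A *fibre map* on $W$ is a continuous map $e:W\to\mathbb R^n\times T$ of the form $e(v,t)=(e_t(v),t)$. A sequence $e^m$ of fibre maps is *null* if
$$\sup_W|e^m_t(v)-v|\to0 .$$
It is *$C^1$-null* if, in addition, the maps are leafwise smooth and $\sup_W\|De^m_t-I\|\to0$.

**Lemma 1.** *Let $C\subset W$ be compact.*

*(a) Let $e^m$ be a null sequence of injective fibre maps on $W$. There is a null sequence of fibre homeomorphisms $E^m$ of $\mathbb R^n\times T$ that equal $e^m$ on $C$ and the identity outside a fixed compact set.*

*(b) The same holds for any $C^1$-null sequence $e^m$. In this case the $E^m$ are leafwise diffeomorphisms and form a $C^1$-null sequence.*

*Proof.* For (b), choose a leafwise smooth function $\chi$ with compact support in $W$ and $\chi=1$ on $C$. Put
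$$E^m_t(v)=v+\chi(v,t)\,(e^m_t(v)-v).$$
This sequence is $C^1$-null, and $E^m_t$ is a diffeomorphism once $\|DE^m_t-I\|<1/2$.

We prove (a) in two steps.

*Step 1. For every compact $B\subset W$, we can change $e^m$ inside a fixed compact subset of $W$ so that it becomes the identity on a fixed neighbourhood of $B$, while remaining null and injective.*

Cover $B$ by finitely many compact products $P\times S\subset W$. By induction, suppose that $e^m$ is the identity on a fixed neighbourhood of a compact set $A\subset W$. It suffices to make it the identity on a fixed neighbourhood of $A\cup(P\times S)$. Choose:

- a neighbourhood $A'$ of $A$ and $r>0$ such that, for $(v,t)\in A'$, each $e^m_t$ is the identity on the $r$-ball about $v$;
- a compact neighbourhood $P'$ of $P$, a bounded open set $V\supset P'$, and a compactly supported continuous $\lambda:T\to[0,1]$ equal to $1$ near $S$, with $V\times\operatorname{supp}\lambda\subset W$;
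- finitely many closed balls $D_k$ of radius $r/4$ covering $V$, with concentric open balls $D_k'$ of radius $r/2$.

Apply the Edwards–Kirby theorem to $V,P',D_k,D_k'$. For large $m$, all the maps $e^m_t|V$ with $t\in\operatorname{supp}\lambda$ lie in $\mathcal N$. For these $t$, replace $e^m_t$ on $V$ by
$$\Phi(e^m_t|V,\lambda(t)).$$

The new map is continuous and differs from $e^m$ only in $Q\times\operatorname{supp}\lambda$. The new sequence is null, because $\Phi$ is continuous, $\Phi(\iota,s)=\iota$, and $Q$ and $[0,1]$ are compact. The new maps are injective on $W\cap(V\times T)$ and on $W\setminus(Q\times\operatorname{supp}\lambda)$, hence injective by (L).

They are the identity on $P'\times\lambda^{-1}(1)$. They also remain the identity on $A'$: if $(v,t)\in A'$ and $v\in V\cap D_k$, then $e^m_t$ is the identity on $D_k'$, so the deformation fixes $v$. This proves Step 1.

*Step 2.* Take a compact neighbourhood $Y$ of $C$ in $W$. Apply Step 1 on $W\setminus C$, with $B$ the frontier of $Y$. The resulting maps agree with $e^m$ near $C$, so they extend by $e^m$ to maps $\tilde e^m$ on $W$. These are injective by (L).

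Define $E^m=\tilde e^m$ on $Y$ and $E^m=\mathrm{id}$ outside $Y$. This is a null sequence of continuous fibre maps, again injective by (L). Each $E^m_t$ is proper, and is open by invariance of domain, so it is onto $\mathbb R^n$. Thus $E^m$ is a proper continuous bijection, hence a homeomorphism. ∎

## 4. Homogeneity and $G$-atlases

Let $H$ be the group of foliated homeomorphisms of $X$. By (F), a uniform limit of elements of $H$ maps small connected pieces of plaques into plaques. Applying this also to inverses shows that $H$ is closed in $\operatorname{Homeo}(X)$, hence Polish. Put
$$H_\varepsilon=\{h\in H:\ \sup_p d(hp,p)<\varepsilon\}.$$
Then $H_\varepsilon^{-1}=H_\varepsilon$ and $H_\varepsilon H_\delta\subset H_{\varepsilon+\delta}$.

The next proposition is a version of [AB, Theorem B]. We give a direct proof of the form we need.

**Proposition 2.** *A minimal foliated homogeneous space $X$ has a $G$-atlas with $G=L\times K$, where $L$ is a connected Lie group and $K$ is compact metrizable. If $\dim X<\infty$, then $K$ can be taken profinite. If $X$ is smooth, the atlas can be taken smooth.*

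*Proof.* Fix a marked atlas. Choose $\varepsilon>0$ such that the $\varepsilon$-ball about a point of $B_i$ lies in $U_i$, and the $\varepsilon$-ball about a point of $B_i\cap B_j$ lies in the set $O$ of a transition from $i$ to $j$.

For $h\in H_\varepsilon$ and $p\in B_i$, the condition $t_i(hp)=t_i(p)$ is then independent of $i$. Let $Z(h)$ be the closed set of points satisfying it. By (F), both $t_i$ and $t_i\circ h$ are constant on connected pieces of plaques in $B_i$. So $Z(h)$ is a union of leaves. By minimality, it is empty or all of $X$.

Choose $\delta\le\varepsilon/2$ so that the $\delta$-ball about each $p$ lies in some $B_{i(p)}$. By Effros' theorem, the continuous map
$$\tau_p:H_\delta\to T_{i(p)},\qquad \tau_p(h)=t_{i(p)}(hp)$$
is open. Moreover,
$$\tau_p(h)=\tau_p(k)\iff kp\in Z(hk^{-1})\iff Z(hk^{-1})=X .$$
Write $h\equiv k$ for this equivalence relation, which does not depend on $p$. Each $\tau_p$ identifies $H_\delta/{\equiv}$ with an open subset of $T_{i(p)}$. The relation has three further properties.

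(i) If $h\equiv h'$, then $hk\equiv h'k$ whenever these products lie in $H_\delta$. Indeed, $hk(h'k)^{-1}=hh'^{-1}$.

(ii) There is $\eta\le\delta/2$ such that, for $h,k,k'\in H_\eta$, the relation $k\equiv k'$ implies $hk\equiv hk'$. To see this, fix $p$ and a box about $p$, in chart $i(p)$, inside the $\delta/2$-ball about $p$. Choose $\eta$ so that the box contains the $\eta$-ball about $p$. Then $kp$ and $k'p$ lie in one plaque of the box. By (F), $h$ maps that plaque into one plaque of $U_{i(p)}$.

(iii) If $h\equiv k$ in $H_{\eta/2}$, then $hk^{-1}\equiv1$ by (i), and so $k^{-1}\equiv h^{-1}$ by (ii).

Let $\Lambda$ be the image of $H_{\eta/2}$ in $H_\delta/{\equiv}$. Put $[h]^{-1}=[h^{-1}]$, and put $[h][k]=[hk]$ when this class lies in $\Lambda$. These operations are well defined, and they are continuous because the quotient map is open. For associativity, if $hk\equiv u$ and $kl\equiv w$ with $h,k,l,u,w\in H_{\eta/2}$, then $ul\equiv hkl\equiv hw$.

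So $\Lambda$ is a locally compact metrizable local group, and it is finite-dimensional if $X$ is. The structure theorem gives $G=L\times K$, a number $\beta>0$, and a continuous open map $\theta:H_\beta\to G$ whose fibres are the $\equiv$-classes. It satisfies $\theta(hk)=\theta(h)\theta(k)$ whenever $h,k,hk\in H_\beta$.

On the open set $H_\beta p$, define
$$u_p(hp)=\theta(h)^{-1}.$$
The maps $\tau_p$ and $\theta$ are open and have the same fibres on $H_\beta$. So $u_p$ is well defined, and equals $t_{i(p)}$ followed by a homeomorphism onto an open subset of $G$. Thus $(x_{i(p)},u_p)$ gives a chart on a box about $p$.

For $q\in H_\beta p$ and $k\in H$ sufficiently near the identity,
$$u_p(kq)=u_p(q)\,\theta(k)^{-1}.$$
The points $kq$ fill a neighbourhood of $q$. If also $q\in H_\beta p'$, it follows that $u_{p'}=g\,u_p$ near $q$, where $g=u_{p'}(q)u_p(q)^{-1}$. So these charts form a $G$-atlas. The leaf coordinates have not changed, so smoothness is preserved. ∎

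**Proposition 3.** *A connected foliated space with a $G$-atlas is foliated homogeneous.*

*Proof.* Fix a marked $G$-atlas and a sequence $g_m\to1$ in $G$. We first construct $h^m\in H$ such that
$$t_i(h^mp)=t_i(p)\,g_m\qquad(p\in B_i).\tag{1}$$

By induction on $i$, we find open embeddings $h^m_i:N_i\to U_i$ that converge uniformly to the inclusion, satisfy (1) on $N_i$, and agree on overlaps.

Suppose this is done for $j<i$. Let $W$ be an open neighbourhood of $A_i$ with compact closure in $U_i\cap\bigcup_{j<i}N_j$. (For $i=1$ it is empty.) For large $m$ the earlier maps combine to a map $f^m:W\to U_i$, which is injective by (L). Also, for large $m$, each $p\in W$ and its image lie in a common open subset of some $N_j\cap U_i$ on which $t_i$ is a left translate of $t_j$. Left and right translations commute, so $t_i(f^mp)=t_i(p)g_m$.

Let $R_m(v,t)=(v,tg_m)$. Then $R_m^{-1}\varphi_if^m\varphi_i^{-1}$ is a null sequence of injective fibre maps on $\varphi_i(W)$. Lemma 1 gives $E^m$ agreeing with it on a fixed neighbourhood of $\varphi_i(A_i)$. Put
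$$h^m_i=\varphi_i^{-1}R_mE^m\varphi_i .$$
This is defined on $N_i$ for large $m$. It agrees with $h^m_j$ on a fixed neighbourhood of $B_i\cap B_j$. Shrinking $N_1,\dots,N_i$ completes the induction.

The $h^m_i$ combine to an open continuous map $h^m:X\to X$. It is injective by (L), and surjective because $X$ is compact and connected. It and its inverse locally preserve plaques, so $h^m\in H$.

Next, $H$ is transitive on each plaque. Indeed, take a compactly supported flow $\psi_s$ on $\mathbb R^n$ and a compactly supported continuous function $\lambda$ on $T_i$. Then $(v,t)\mapsto(\psi_{\lambda(t)}(v),t)$ extends by the identity to an element of $H$.

Finally, let $p_m\to p\in B_i$, and take $g_m=t_i(p)^{-1}t_i(p_m)$. By (1), $h^mp$ and $p_m$ lie in one plaque, so $p_m\in Hp$ for large $m$. All orbits are therefore open. Since $X$ is connected, there is only one. ∎

Propositions 2 and 3 prove **Theorem C(1)**.

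**Corollary 4.** *Every Lie solenoid is foliated homogeneous.*

*Proof.* A Lie solenoid $X$ is connected. It is a principal bundle $\pi:X\to M_0$ whose group $K$ is the profinite inverse limit of the deck groups. Cover $M_0$ by contractible charts $(x_a,u_a)$ of an $L$-atlas, with $L$ a Lie group.

The bundle is trivial over these charts. Its fibre coordinates $\kappa_a$ satisfy $\kappa_b=c_{ba}\kappa_a$. The functions $c_{ba}$ are locally constant, since $M_0$ is locally connected and $K$ is totally disconnected. So the charts $(x_a\pi,(u_a\pi,\kappa_a))$ form an $(L\times K)$-atlas, and Proposition 3 applies. ∎

## 5. Matching the transverse slices

We consider a marked atlas together with successively finer equivalence relations $\sim_m$ on each $T_i$, in one of three situations.

- **(P)** The atlas is a $G$-atlas with $G=L\times K$ and $K$ profinite. The groups $K_m$ are open normal subgroups of $K$ decreasing to $\{1\}$, with $T_iK_m=T_i$. The classes are the cosets $tK_m$.
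- **(S)** The same, except that the atlas is smooth, $K$ is any compact metrizable group, and the $K_m$ are closed normal subgroups with $K/K_m$ a Lie group.
- **(Z)** Each $T_i$ is compact, and $\sim_m$ has finitely many clopen classes, with mesh tending to $0$. Every marked transition satisfies $s\sim_ms'\iff\gamma s\sim_m\gamma s'$ on its domain.

In all three cases the classes $[t]_m$ are compact, and their diameters tend uniformly to $0$ (use a left-invariant metric on $G$). Saturations of open sets are open, and marked transitions preserve $\sim_m$ in both directions.

In cases (P) and (Z) there is also a continuous map $r_m:T_i\to T_i$ that is constant on classes and satisfies $r_m(t)\sim_mt$. In (Z), choose a point in each class. In (P), choose coset representatives for $K_m$ in $K$, and leave the $L$-coordinate unchanged.

Given a chart $(y_i,t_i):U_i\to\mathbb R^n\times T_i$, its *$m$-slice* through $p$ is
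$$S_i(p)=\{q\in U_i:\ y_i(q)=y_i(p),\ t_i(q)\sim_mt_i(p)\}.$$

**Proposition 5.** *For all large $m$ there are charts $(y_i,t_i):U_i\to\mathbb R^n\times T_i$, smooth in case (S), and open sets $V_i\subset U_i$ covering $X$, such that:*

1. *$V_i$ is a union of $m$-slices of the $i$-th chart;*
2. *if $p\in V_i\cap V_j$, then $S_i(p)=S_j(p)$, and this set lies in the set $O$ of a marked transition from $i$ to $j$.*

*Proof.* We construct null sequences $E^m_i$ of fibre homeomorphisms of $\mathbb R^n\times T_i$, which are $C^1$-null in case (S). We put $(y_i^m,t_i)=E^m_i\circ\varphi_i$ and write $S^m_i(p)$ for the $m$-slices of this chart. We require, after shrinking the sets $N_j$, that for large $m$
$$S^m_j(p)=S^m_k(p)\qquad(p\in N_j\cap N_k).\tag{2}$$
Since $E^m_j$ is null, the diameter of $S^m_j(p)$ will tend to $0$ uniformly on compact subsets of $U_j$.

Take $E^m_1=\mathrm{id}$. Suppose the construction is done for indices below $i$. For $p\in\bigcup_{j<i}N_j$, let $S^m(p)$ denote the common slice in (2).

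*Step 1: the old slices in the new chart.* Cover $A_i$ by finitely many open sets $O'$, each with compact closure in $N_j\cap O$ for some $j<i$ and some marked transition $(O,\gamma)$ from $j$ to $i$. Let $W$ be an open neighbourhood of $A_i$ whose closure is covered by the sets $O'$.

For large $m$ and all $p\in O'$, we have
$$S^m(p)\subset N_j\cap O,\qquad [t_i(p)]_m\subset t_i(O).$$
The first inclusion shows that $S^m(q)=S^m(p)$ for $q\in S^m(p)$. Since $\gamma$ preserves $\sim_m$ in both directions, the two inclusions also show that
$$t_i:S^m(p)\to[t_i(p)]_m\quad\text{is a bijection.}\tag{3}$$
Let $\rho^m(p,s)$ be the point of $S^m(p)$ with $t_i$-coordinate $s$. For $p\in O'$,
$$\rho^m(p,s)=(y^m_j,t_j)^{-1}\big(y^m_j(p),\gamma^{-1}s\big).\tag{4}$$
In particular, $\rho^m$ is continuous.

*Step 2: a leaf coordinate that is constant on the old slices.* In cases (P) and (Z), define on $W$
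$$z^m(p)=x_i\big(\rho^m(p,r_m(t_i(p)))\big).$$
This is continuous and depends only on $S^m(p)$. It converges uniformly to $x_i$, because the slices shrink. So
$$e^m=(z^m,t_i)\circ\varphi_i^{-1}$$
is a null sequence of fibre maps on $\varphi_i(W)$.

Suppose $p,p'\in W\cap O'$ have the same values of $z^m$ and $t_i$. The corresponding points $\rho^m$ have the same $\varphi_i$-coordinates, so they coincide. By (4), $y^m_j(p)=y^m_j(p')$. Also $t_j(p)=t_j(p')$, so $p=p'$. By (L), $e^m$ is injective for large $m$.

In case (S), use normalized Haar measure instead:
$$z^m(p)=\int_{K_m}x_i\big(\rho^m(p,t_i(p)k)\big)\,dk .$$
By invariance of the measure, this again depends only on $S^m(p)$. Define $e^m$ as before.

Let $f_u$ be the change of coordinate from $x_j$ to $x_i$ along the plaque $t_j=u$ in $O$. By (4), on that plaque in $O'$ the integrand, as a function of $x_i(p)$, is
$$f_{uk}\circ(E^m_j)_{uk}^{-1}\circ(E^m_j)_u\circ f_u^{-1}.$$
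Its leafwise derivatives of all orders are jointly continuous in all variables. It tends to the identity in $C^1$, uniformly on $O'$ and in $k\in K_m$. This is because $E^m_j$ is $C^1$-null, $K_m$ shrinks to $\{1\}$, and $Df$ is uniformly continuous on compact sets. Hence $e^m$ is $C^1$-null.

*Step 3: extension.* Choose compact neighbourhoods $C_0$ and $C$ of $A_i$ with $C_0\subset\operatorname{int}C$ and $C\subset W$. Lemma 1 gives $E^m_i$ equal to $e^m$ on $\varphi_i(C)$. Thus $y^m_i=z^m$ on $C$.

For large $m$ and $p\in C_0$, the slice $S^m(p)$ lies in $C$, so $y^m_i$ is constant on it. By (3), $S^m(p)=S^m_i(p)$. Shrinking $N_1,\dots,N_i$ gives (2) for all indices up to $i$. This completes the induction.

Finally, shrink the $N_i$ so that each $\overline N_i\cap\overline N_j$ is covered by marked transitions. For large $m$, every slice through a point of this compact set lies in a single set $O$. Let $V_i$ be the union of the slices $S^m_i(p)$ with $p\in\operatorname{int}B_i$. It is open, and lies in $N_i$ for large $m$. Both assertions follow. ∎

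### The quotient tower

Fix $m$ and the charts given by Proposition 5. For $l\ge m$, form the $l$-slices in these same charts. They also agree on overlaps, because each $m$-slice lies in a single set $O$ and $\gamma$ preserves $\sim_l$. They therefore partition $X$. Let $M_l$ be the quotient space.

Choose compact sets $B_i'\subset V_i$ covering $X$. The equivalence relation is the union of the compact sets
$$\{(p,q):p\in B_i',\ q\text{ lies in the }l\text{-slice through }p\}.$$
It is therefore closed, and $M_l$ is compact and metrizable.

On the saturated open set $V_i$, the map $(y_i,[t_i]_l)$ is continuous and open, and its fibres are the $l$-slices. This gives the following description.

**(Q)** The image of $V_i$ in $M_l$ is open, and is identified with an open subset $\Omega_{i,l}$ of $\mathbb R^n\times(T_i/{\sim_l})$. For $l'\ge l$, the map $M_{l'}\to M_l$ over this set is the restriction of
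$$\mathbb R^n\times(T_i/{\sim_{l'}})\to\mathbb R^n\times(T_i/{\sim_l})$$
to the full preimage of $\Omega_{i,l}$.

The natural map $X\to\varprojlim M_l$ is continuous. It is surjective by compactness, and injective because the slices shrink to points. Hence
$$X\cong\varprojlim_{l\ge m}M_l.\tag{5}$$

## 6. Proofs of Theorems A, C(2) and D

### Theorems A and C(2)

Corollary 4 gives the "if" part of Theorem A.

Conversely, let $X$ be minimal and foliated homogeneous, and either finite-dimensional or smooth. Take the $G$-atlas of Proposition 2, with $K$ profinite if $\dim X<\infty$. By the Peter–Weyl theorem, there are closed normal subgroups $K_m$ of $K$ decreasing to $\{1\}$ with $K/K_m$ a Lie group. These quotients are finite when $K$ is profinite.

Every neighbourhood of a point of $G$ contains an open neighbourhood that is a union of $K_m$-cosets for some $m$. So, after choosing smaller charts and discarding finitely many $K_m$, we have a marked atlas with $T_iK_m=T_i$. Apply Proposition 5, in case (S) if $X$ is smooth and in case (P) otherwise.

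For $k\in K_m$ and $p\in V_i$, define $pk$ by
$$y_i(pk)=y_i(p),\qquad t_i(pk)=t_i(p)k .$$
This does not depend on $i$: on an overlap the slices agree, and $t_j=g\,t_i$ throughout each slice for a single $g\in G$. We obtain a continuous free action of $K_m$ on $X$, with $M_l=X/K_l$.

By (Q), the maps $(y_i,t_iK_l)$ define a $(G/K_l)$-atlas on $M_l$. So $M_l$ is a closed connected manifold with a Lie foliation. This foliation is minimal, since every leaf contains the image of a dense leaf of $X$.

Also by (Q), $M_l\to M_m$ is a principal $K_m/K_l$-bundle. Over boxes in $\Omega_{i,m}$, all projections map plaques homeomorphically onto plaques. When $K$ is profinite, these bundles are finite regular coverings, so (5) identifies $X$ with a Lie solenoid. This proves the topological part of Theorem A.

Now suppose $X$ is smooth. The atlas on $M_m$ is leafwise smooth, and we must make it $C^\infty$ in all variables. Choose a marked atlas $(w_a,u_a)$ of $M_m$ consisting of boxes in the charts above. We modify the $w_a$ one at a time.

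Suppose that the charts with $b<a$, restricted to the sets $N_b$, are $C^\infty$-compatible. They define a $C^\infty$ structure on $N=\bigcup_{b<a}N_b$. On $N\cap U_a$, the map $u_a$ is a $C^\infty$ submersion, since it is locally a left translate of some $u_b$.

The function $w_a$ and its leafwise derivatives are continuous. Mollification in the charts of $N$, together with a $C^\infty$ partition of unity, therefore gives $C^\infty$ maps $z^k$ on a fixed neighbourhood of $A_a$ that converge to $w_a$ in the leafwise $C^1$ sense.

By Lemma 1(b), for large $k$ there is a leafwise smooth chart $(w_a',u_a)$ on $U_a$ that equals $(z^k,u_a)$ near $A_a$. There it is $C^\infty$ with invertible differential, so it is compatible with the earlier charts. Shrinking the sets $N_b$, $b\le a$, completes the induction. Thus $M_m$ carries a $C^\infty$ Lie foliation with the original leafwise smooth structure.

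Pull back $w_a'$ to $M_l$ and to $X$, and pair it with the transverse coordinates $t_iK_l$ and $t_i$ respectively. The coordinate changes on $M_l$ then have the local form
$$(w,u)\mapsto(f(w,uK_m),\,gu)$$
with $f$ of class $C^\infty$. So every $M_l$ carries a $C^\infty$ Lie foliation, the bundle projections are $C^\infty$, and all projections are diffeomorphisms on plaques. This proves Theorem C(2) and the rest of Theorem A. ∎

### Theorem D

A matchbox manifold has a marked atlas in which the $T_i$ are compact and each $\gamma$ has compact open domain and range. We take its charts to be boxes in a regular cover in the sense of [CH]. Let $T=\bigsqcup T_i$, and call any composition of the maps $\gamma$, including the identity of $T$, a *word*. Equicontinuity, as defined in [CH], implies that the words are uniformly equicontinuous on their domains.

Choose successively finer finite clopen partitions $\mathcal P_m$ of $T$ with mesh tending to $0$, such that every $T_i$ and every $\operatorname{dom}\gamma$ is a union of cells. Declare $s\sim_ms'$ if the same words are defined at $s$ and $s'$, and each such word sends the two points to a common cell of $\mathcal P_m$. This equivalence relation refines $\mathcal P_m$, and every $\gamma$ preserves it in both directions.

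By equicontinuity, there is $\delta>0$ such that a word defined at two $\delta$-close points sends them to a common cell. Induction on word length shows that the same words are defined at two such points. So the classes are open, and there are finitely many.

We are therefore in case (Z). By (Q), the $M_l$ are closed connected $n$-manifolds and the bonding maps are finite coverings. Now (5) proves the theorem. ∎

## 7. Proof of Theorem B

A McCord solenoid is homogeneous, and is locally the product of $\mathbb R^n$ and a totally disconnected space. This gives one implication.

Conversely, let $X$ satisfy the stated conditions. In this section $H=\operatorname{Homeo}(X)$, and $H_\varepsilon$ is defined as before.

*Step 1: $X$ is a matchbox manifold.* The idea of combining the theorems of Effros and Michael to obtain product structures comes from Mislove and Rogers [MR].

After shrinking the given open set, we have an open set $U$ with a component $D$ homeomorphic to $\mathbb R^n$. Let $p\in D$ correspond to the origin, and let $D_1\subset D$ correspond to the open unit ball. Choose a compact neighbourhood $Y\subset U$ of $\overline D_1$. Let $c:Y\to Z$ be the quotient map onto the space of components of $Y$, which is Hausdorff and totally disconnected.

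Choose $\varepsilon>0$ so that:

- $h(Y)\subset U$ and $h(\overline D_1)\subset Y$ for all $h\in H_\varepsilon$;
- every point of $D$ within $2\varepsilon$ of $p$ lies in $D_1$.

By Effros' theorem, $W=H_\varepsilon p\subset Y$ is open in $X$. For $h\in H_\varepsilon$ and $q\in W$, we claim that
$$c(q)=c(hp)\iff q\in h(D_1).\tag{6}$$
The implication from right to left holds because $h(\overline D_1)$ is a connected subset of $Y$. For the other, $h^{-1}$ maps the component of $hp$ in $Y$ to a connected subset of $U$ containing $p$. So $h^{-1}q\in D$. Since $d(h^{-1}q,p)<2\varepsilon$, this point lies in $D_1$.

Let $\pi:W\to T$ be the quotient by the fibres of $c|W$. We show that $\pi$ is open. Let $O\subset W$ be open, and let $q\in W$ satisfy $c(q)=c(hp)$, where $h\in H_\varepsilon$ and $hp\in O$. By (6), $q=hv$ with $v\in D_1$. By Effros' theorem, the set
$$W\cap\{h'v:\ h'\in H_\varepsilon,\ h'p\in O\}$$
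is a neighbourhood of $q$. By (6), it lies in $\pi^{-1}\pi(O)$, as required.

Thus $T$ is locally compact and second countable. It injects continuously into $Z$, so it is Hausdorff and totally disconnected. Choose a compact open neighbourhood $S$ of $\pi(p)$ in $T$.

The map $H_\varepsilon\to T$, $h\mapsto\pi(hp)$, is a continuous open surjection from a completely metrizable space. Michael's theorem gives a continuous section $s\mapsto h_s$ over $S$. Define
$$\Psi:\overline D_1\times S\to X,\qquad\Psi(v,s)=h_s(v).$$
The value $c(\Psi(v,s))=c(h_sp)$ determines $s$, and each $h_s$ is injective. So $\Psi$ is injective, and hence an embedding.

By (6), $\Psi(D_1\times S)$ contains the open neighbourhood $\pi^{-1}(S)$ of $p$. Thus $p$ has an open neighbourhood homeomorphic to $\mathbb R^n\times S'$, with $S'$ compact and totally disconnected. By homogeneity, so does every point. These charts are compatible, because the plaques of any box are its connected components. So $X$ is a matchbox manifold.

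*Step 2: $X$ is minimal.* Take any box $\varphi^{-1}(D'\times S')$ with $S'$ compact, open and nonempty. Let $X'$ be the union of the leaves meeting it. This is an open set.

Fix $v\in D'$. Every leaf in $X'$ meets the compact set $\varphi^{-1}(\{v\}\times S')$. For small $\varepsilon$, every $h\in H_\varepsilon$ maps this compact set into the box. Homeomorphisms preserve the foliation, so $H_\varepsilon X'\subset X'$.

If $q\in\overline{X'}$, then the open set $H_\varepsilon q$ meets $X'$, and so $q\in H_\varepsilon X'\subset X'$. Hence $X'$ is clopen, and $X'=X$. Such boxes form a base for the topology, so every leaf is dense.

*Step 3: conclusion.* The space $X$ is $n$-dimensional, minimal and foliated homogeneous. By Theorem A it is an inverse limit of finite regular coverings of a closed connected manifold $M_0$. It is locally the product of an open subset of $M_0$ and a profinite group, so $\dim M_0=\dim X=n$. ∎
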